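# Optimal many-level Wegner estimates for random block operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elgart and Schmidt bounded the probability that a random block operator has $m$ eigenvalues in an interval of length $2\epsilon$. They assumed a single-site determinant condition with exponent $\alpha$, and their bound loses a power of $|\log\epsilon|$. For $\alpha=1$ we remove the logarithm under the same condition, for all $m$ and with optimal dependence on the volume. For $\alpha<1$ we obtain the optimal volume factor and lower the power of the logarithm. We also show that for every $\alpha<1$ the logarithm remaining in the two-level estimate is necessary. Finally, we find the optimal order of the constant in their Schur complement criterion.

## 1. Introduction

Fix $\mathbb F\in\{\mathbb R,\mathbb C\}$. Let $A_1,\dots,A_N$ be independent random self-adjoint $k\times k$ matrices over $\mathbb F$. Let $H_0$ be any deterministic self-adjoint $kN\times kN$ matrix over $\mathbb F$, and put
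$$H=H_0+\bigoplus_{x=1}^N A_x .$$
Let $\mathcal N$ be the number of eigenvalues of $H$ in $[E-\epsilon,E+\epsilon]$, counted with multiplicity. A coupling constant $g$ in front of the $A_x$ is restored by replacing $\epsilon$ with $\epsilon/g$.

We write $B[I,I']$ for the submatrix with rows $I$ and columns $I'$, and $B[I]=B[I,I]$. Singular values are denoted $\sigma_1\ge\sigma_2\ge\cdots$.

### Previous results

For $k=1$ and bounded densities, the bound $\mathbb P(\mathcal N\ge m)\le (CN\epsilon)^m/m!$ is due to Wegner [W] for $m=1$, to Minami [M] for $m=2$, and to [BHS, GV] for general $m$. Combes, Germinet and Klein [CGK] treated general scalar laws. Peled, Schenker, Shamis and Sodin [PSSS] proved the bound for GOE and GUE blocks, with sharp dependence on $k$.

These results do not cover sign-indefinite blocks with few random parameters, such as the Bogoliubov–de Gennes (BdG) blocks
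$$A=\begin{pmatrix}u&v\\ v&-u\end{pmatrix}.\tag{1}$$
For these, the best many-level estimate I know is that of Elgart and Schmidt [ES]; see also the discussion in [IM]. Their hypothesis is the following.

> **(A)** There is a set $\mathcal S$ of $2nk$ integers such that, for $a\in\mathcal S$, the matrix $A_x-a$ is always invertible and
> $$\mathbb P\big(|\det((A_x-a)^{-1}+(J+a)^{-1})|\le\delta\big)\le K\delta^\alpha$$
> for all $\delta\in[0,1]$ and all Hermitian $J$ with $J+a$ invertible.

Under (A), [ES, Theorem 1.3] states that for $m\le n$ and small $\epsilon$,
$$\mathbb P(\mathcal N\ge m)\le C_m\,|\log(N\epsilon)|^m\,(N\epsilon)^{\alpha m},\tag{2}$$
with no logarithm when $m=1$. I refer throughout to the arXiv version. For $\alpha<1$ the volume factor in (2) needs correction; see Remark 1.

The deterministic result behind (2) is [ES, Theorem 1.1 and Corollary 1.2]. It says that a Hermitian $N\times N$ matrix $G$ has an $m\times m$ submatrix, and hence a principal $2m\times2m$ submatrix, whose $m$-th singular value is at least $\kappa\,\sigma_m(G)$, where $\kappa=1/(m!\,2^{m-1}N)$.

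The rank-revealing bounds of Hong and Pan [HP, P] give the better value $\kappa=1/(m(N-m)+1)$. It can be improved by bounded factors using [X], or using [SP, N] when $m=2$. Oversampling bounds such as [XX] give $\kappa$ of order $m/N$, but only for principal submatrices of size $(2+\eta)m$, with a constant that tends to zero with $\eta$.

### New results

Let $\mathsf c(A)=(A-i)(A+i)^{-1}$ be the Cayley transform. We say that the law of $A$ satisfies $(\mathrm A_\alpha)$ with constant $K\ge1$ if
$$\mathbb P\big(|\det(1-\mathsf c(J)\mathsf c(A))|\le\delta\big)\le K\delta^\alpha$$
for all $\delta>0$ and all self-adjoint $J$ over $\mathbb F$. For $\mathbb F=\mathbb C$ this is a reformulation of (A), as shown in Section 2. For $\mathbb F=\mathbb R$ only real $J$ are tested. The blocks need not be bounded or identically distributed.

Since $\mathbb P(\mathcal N\ge m)\le\mathbb E\binom{\mathcal N}{m}$, we state the bounds for factorial moments.

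**Theorem 1.** *Suppose every $A_x$ satisfies $(\mathrm A_1)$ with constant $K$. Then for all $H_0$, $E$, $m\ge1$ and $0<\epsilon\le1$,*
$$\mathbb E\binom{\mathcal N}{m}\le\binom{kN}{m}\big(7\cdot6^kK\,\epsilon\big)^m .$$
*More generally, let $0<\beta\le1$. Suppose the law $\mu_x$ of $A_x$ obeys $\mu_x(B)\le L\,\nu_x(B)^\beta$ for all Borel sets $B$, where $\nu_x$ satisfies $(\mathrm A_1)$ with constant $K$. Then*
$$\mathbb E\binom{\mathcal N}{m}\le\binom{kN}{m}\big(7\cdot6^kKL\,\epsilon^\beta\big)^m .$$

**Corollary.** *Let $H_0$ be real symmetric and let the blocks have the form (1). Suppose the law $\mu$ of $(u,v)$ is supported in the unit disc and obeys $\mu(B)\le L|B|^\beta$. Then $\mathbb P(\mathcal N\ge m)\le (CLN\epsilon^\beta)^m/m!$, with an absolute constant $C$.*

**Theorem 2.** *Suppose every $A_x$ satisfies $(\mathrm A_\alpha)$ with constant $K$, where $0<\alpha<1$. Then for all $H_0$, $E$, $m\ge1$ and $0<\epsilon\le1$,*
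$$\mathbb E\binom{\mathcal N}{m}\le\frac1{1-\alpha}\binom{kN}{m}\big(2^{k+1}e^2K\,\epsilon^\alpha\big)^m\Big(\log\frac e\epsilon\Big)^{m-1}.$$

**Theorem 3.** *Let $0<\alpha<1$, $k=3$, $N=2$ and $E=0$. There are constants $K,c>0$ and a real symmetric $H_0$ with the following property. For every $0<\epsilon\le1/8$ there is a law on real symmetric matrices of norm at most $7$, satisfying $(\mathrm A_\alpha)$ over $\mathbb C$ with constant $K$, such that i.i.d. blocks with this law give*
$$\mathbb P(\mathcal N\ge2)\ge c\,\epsilon^{2\alpha}\log(1/\epsilon).$$

Thus, for $0<\alpha\le 1$, the hypothesis of [ES] implies a logarithm-free Minami estimate **if and only if $\alpha=1$**.

**Theorem 4.** *Let $G$ be a Hermitian $N\times N$ matrix.*

1. *For $m\le N$ there are sets $I,I'$ of size $m$ with $\sigma_m(G[I,I'])\ge\dfrac{\sigma_m(G)}{\sqrt m\,(N-m+1)}$.*
2. *For $2m\le N$ there is a set $\gamma$ of size $2m$ with $\sigma_m(G[\gamma])\ge c_0\dfrac mN\,\sigma_m(G)$, where $c_0=1/172800$. For every such $m$ and $N$, this fails with any constant larger than $4$.*

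Taking $G=A^{-1}$ improves the constants in [ES, Theorem 1.1 and Corollary 1.2]. In the Schur complement criterion (Corollary 1.2), the order is now optimal in both $m$ and $N$.

**Remark 1.** Take $k=1$, $H_0=0$, $E=0$, and the density $\frac\alpha2|v|^{\alpha-1}$ on $[-1,1]$. This law obeys $\mu(B)\le\nu(B)^\alpha$ for the uniform law $\nu$, which satisfies $(\mathrm A_1)$. Hence it satisfies $(\mathrm A_\alpha)$ and (A).

Here $\mathcal N$ is binomial with parameters $N$ and $\epsilon^\alpha$, so $\mathbb E\binom{\mathcal N}m=\binom Nm\epsilon^{\alpha m}$. Theorem 1 is therefore optimal up to a factor $C^m$, and the volume factor in Theorem 2 is optimal.

For $\alpha<1$ and $\epsilon=N^{-1/\alpha}$, the left side of (2) has a positive limit while the right side tends to $0$. So (2) cannot hold as stated when $\alpha<1$. The index set in [ES, (3.1)] depends on the sample, and this is not accounted for there. No result of [ES] is used below.

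I do not determine the optimal power of the logarithm for $\alpha<1$ and $m\ge3$, nor whether the factor $\sqrt m$ in Theorem 4(1) is needed. For Gaussian blocks, the dependence on $k$ in [PSSS] is better than ours.

**Method.** After the Cayley transform, the functional $\Phi(T)=\det\big(2\operatorname{Re}(1-T)^{-1}\big)$ is submultiplicative over sites (Section 3). This adapts the Schur complement arguments of [M, GV, BHS]. The main new step is Proposition 6(b), which bounds the one-site expectation of $\Phi$ using only $(\mathrm A_1)$.

## 2. The hypothesis

For Hermitian $A$ and $J$, direct multiplication gives
$$1-\mathsf c(J)\mathsf c(A)=2i\,(J+i)^{-1}(A+J)(A+i)^{-1}.\tag{3}$$
The determinants in $(\mathrm A_\alpha)$ and in (A) therefore have moduli
$$d=\frac{2^k|\det(A+J)|}{|\det(A+i)\det(J+i)|},\qquad d_a=\frac{|\det(A+J)|}{|\det(A-a)\det(J+a)|}.$$

For real $t$ we have $|t\pm a|\le(1+|a|)|t+i|$, so $d\le C_ad_a$. Hence $(\mathrm A_\alpha)$ over $\mathbb C$ implies (A) for any $\mathcal S$ that avoids the spectra of the blocks.

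Conversely, assume (A) with $n\ge2$, so that $|\mathcal S|>2k$. For every pair $A,J$, some $a\in\mathcal S$ is at distance at least $1/2$ from all $2k$ eigenvalues of $A$ and $-J$. For this $a$ we have $d_a\le C_{\mathcal S}\,d$. A union bound over $\mathcal S$ gives $(\mathrm A_\alpha)$. The same argument works for $n=1$ when $\mathcal S$ stays a positive distance from the spectra of the blocks, as it does in the proofs of [ES].

Call a complex square matrix *admissible* if $\mathbb F=\mathbb C$, or if $\mathbb F=\mathbb R$ and it equals its transpose. The matrices $\mathsf c(J)$ are exactly the admissible unitaries without eigenvalue $1$. They are dense among all admissible unitaries, as one sees by multiplying by a phase. By Fatou's lemma, $(\mathrm A_\alpha)$ therefore gives
$$\mathbb P\big(|\det(1-W\mathsf c(A))|\le\delta\big)\le K\delta^\alpha\quad\text{for every admissible unitary }W.\tag{4}$$

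**Proof of the Corollary from Theorem 1.** Put $r^2=u^2+v^2$ and $d\nu=\pi^{-1}(1+r^2)^{-2}du\,dv$. Under $\nu$, the point $\xi=(1-r^2,2u,2v)/(1+r^2)$ is uniform on the unit sphere. Let
$$J=\begin{pmatrix}t+a&b\\ b&t-a\end{pmatrix},\qquad \Delta=\det J,\qquad \mathbf n=(\Delta+1,-2a,-2b).$$
Then $|\det(A+i)|=1+r^2$ and $|\det(J+i)|^2=(\Delta-1)^2+4t^2=|\mathbf n|^2$. Moreover,
$$\frac{\det(A+J)}{1+r^2}=\frac{\Delta-r^2-2au-2bv}{1+r^2}=\frac{\Delta-1+\mathbf n\cdot\xi}{2}.$$
Hence $d=2|\Delta-1+\mathbf n\cdot\xi|/|\mathbf n|$.

By Archimedes' theorem, $\mathbf n\cdot\xi/|\mathbf n|$ is uniform on $[-1,1]$. So $\nu(d\le\delta)\le\delta/2$, and $\nu$ satisfies $(\mathrm A_1)$ over $\mathbb R$. On the unit disc $|B|\le4\pi\nu(B)$, so Theorem 1 applies. ∎

The restriction to real $H_0$ is necessary, and it is also needed in [ES, Theorem 1.5]. For $J=t\begin{pmatrix}1&-i\\ i&1\end{pmatrix}$, the matrix $A+J$ has the eigenvalue $t-\sqrt{t^2+r^2}$. This tends to $0$ uniformly on the disc as $t\to\infty$.

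## 3. Submultiplicativity over sites

We use two standard facts about $n\times n$ matrices:
$$\det(B+\operatorname{diag}y)=\sum_{\gamma}y^\gamma\det B[\gamma^c],\qquad y^\gamma=\prod_{j\in\gamma}y_j,\tag{5}$$
$$\det(M+M^*)\le2^n|\det M|\qquad\text{if }M+M^*>0.\tag{6}$$
The second is the Ostrowski–Taussky inequality. It follows by writing $M=P^{1/2}(1+iQ)P^{1/2}$ with $P>0$ and $Q=Q^*$.

For $\|T\|<1$ and $R=(1-T)^{-1}$, define
$$\mathcal P(T)=R+R^*-1=R(1-TT^*)R^*>0,\qquad \Phi(T)=\det(1+\mathcal P(T)).$$

**Lemma 5.** *Let $S=(S_{ij})_{i,j=1,2}$ be an admissible block matrix with $\|S\|<1$, and let $U=U_1\oplus U_2$ be an admissible unitary. Put*
$$S'=S_{11}+S_{12}U_2(1-S_{22}U_2)^{-1}S_{21}.$$
*Then $S'$ is admissible, does not depend on $U_1$, and satisfies $\|S'\|<1$. Moreover,*
$$\mathcal P(SU)_{11}=\mathcal P(S'U_1),\tag{7}$$
$$\det(1-SU)=\det(1-S'U_1)\det(1-S_{22}U_2),\tag{8}$$
$$\Phi(SU)\le\Phi(S'U_1)\,\Phi(S_{22}U_2).\tag{9}$$

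*Proof.* Admissibility follows from the Neumann series. Given $f$, put $g=(1-S_{22}U_2)^{-1}S_{21}f$. Then $S(f,U_2g)=(S'f,g)$, so
$$\|S'f\|^2+\|g\|^2\le\|S\|^2(\|f\|^2+\|g\|^2).$$
Hence $\|S'\|\le\|S\|$.

Let $R=(1-SU)^{-1}$. The Schur complement of $1-S_{22}U_2$ in $1-SU$ is $1-S'U_1$. This gives (8), and also $R_{11}=(1-S'U_1)^{-1}$, which is (7). In the same way,
$$R':=R_{22}-R_{21}R_{11}^{-1}R_{12}=(1-S_{22}U_2)^{-1}.$$

Given $g$, the vector $w=(-R_{11}^{-1}R_{12}g,\,g)$ satisfies $w^*Rw=g^*R'g$. Thus
$$g^*(R'+R'^*)g\ \ge\ \min_f\ (f,g)^*(R+R^*)(f,g).$$
The right side is the quadratic form of the Schur complement of $R_{11}+R_{11}^*$ in $R+R^*$. Therefore
$$\det(R+R^*)\le\det(R_{11}+R_{11}^*)\det(R'+R'^*),$$
which is (9). ∎

## 4. The one-site estimate

**Proposition 6.** *Let $A$ satisfy $(\mathrm A_\alpha)$ with constant $K$, and put $U=\mathsf c(A)$. Let $S$ be a deterministic admissible $k\times k$ matrix with $\|S\|<1$.*

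*(a) For all $\delta>0$, $\ \mathbb P(|\det(1-SU)|\le\delta)\le eK\delta^\alpha$.*

*(b) If $\alpha=1$, then $\mathbb E\,\Phi(SU)\le D:=1+6^k\pi K$.*

*Proof.* **Step 1: reduction to the polydisc.** Write $S=V_1\Sigma V_2$ with $V_1,V_2$ unitary, $\Sigma=\operatorname{diag}(s_1,\dots,s_k)$ and $0\le s_j<1$. If $\mathbb F=\mathbb R$, use the Takagi factorization, in which $V_2=V_1^T$. Put
$$\tilde U=V_2UV_1,\qquad M=1-\Sigma\tilde U,\qquad p(z)=\det(1-\operatorname{diag}(z)\tilde U),\qquad p_0=\det M.$$
The matrices $SU$ and $\Sigma\tilde U$ are unitarily conjugate. For $z$ in the torus $\mathbb T^k$, the matrix $V_1\operatorname{diag}(z)V_2$ is an admissible unitary. So (4) gives
$$\mathbb P(|p(z)|\le\delta)\le K\delta^\alpha\qquad(z\in\mathbb T^k).\tag{10}$$

Introduce
$$z_j(\zeta)=\frac{s_j+\zeta_j}{1+s_j\zeta_j},\qquad h(\zeta)=\prod_j(1+s_j\zeta_j),$$
$$q(\zeta)=h(\zeta)\,p(z(\zeta))=\det\big(M+\operatorname{diag}(\zeta)(\Sigma-\tilde U)\big).$$
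The map $\zeta\mapsto z(\zeta)$ preserves both the open polydisc and the torus.

Fix $\omega\in\mathbb T^k$. The polynomial $\lambda\mapsto q(\lambda\omega)$ has no zeros in $|\lambda|<1$. Its constant term is $p_0$, and its coefficient of $\lambda^k$ has modulus
$$|\det(\Sigma-\tilde U)|=|\det(\Sigma-\tilde U^*)|=|p_0|.$$
The product of its $k$ zeros thus has modulus one, so all of them lie on the unit circle:
$$q(\lambda\omega)=p_0\prod_{j=1}^k(1-\lambda/\lambda_j),\qquad|\lambda_j|=1.\tag{11}$$
Let
$$f(\lambda)=\frac1{p(z(\lambda\omega))}=\frac{h(\lambda\omega)}{q(\lambda\omega)}.$$
By (10), $\mathbb P(|f(e^{i\theta})|\ge t)\le Kt^{-\alpha}$ for every $\theta$.

**Step 2: proof of (a).** The rational function $f$ has no zeros or poles in the open disc. Hence $\log|f(0)|$ is the mean of $\log|f|$ over the circle. By convexity, for $\tau>0$,
$$\mathbb E\log^+\frac\tau{|p_0|}\le\int_0^{2\pi}\mathbb E\log^+\big(\tau|f(e^{i\theta})|\big)\frac{d\theta}{2\pi}\le\int_0^\tau Ku^\alpha\frac{du}u=\frac{K\tau^\alpha}\alpha.$$
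Taking $\tau=e^{1/\alpha}\delta$ and applying Markov's inequality gives (a).

**Step 3: the residues of $f$ are integrable.** From now on $\alpha=1$. Define
$$\Lambda(\omega)=\liminf_{n\to\infty}\frac n2\,\big|\{\theta\in[0,2\pi):|f(e^{i\theta})|\ge n\}\big|.$$
By Fubini's theorem and Fatou's lemma, $\mathbb E\Lambda(\omega)\le\pi K$.

The numerator $h$ does not vanish on the torus, so a repeated zero in (11) would force $\Lambda(\omega)=\infty$. Hence, almost surely, the poles are simple and
$$f(\lambda)=f(\infty)+\sum_j\frac{r_j}{1-\lambda/\lambda_j}.$$
Near $\lambda_j$, the set where $|f|\ge n$ has length $(2|r_j|+o(1))/n$. Therefore $\Lambda(\omega)=\sum_j|r_j|$.

We draw two consequences. First, $|f(0)|=1/|p_0|$, $|f(\infty)|=\prod_js_j/|p_0|$, and $f(0)-f(\infty)=\sum_j r_j$. So
$$\mathbb E\,\frac{1-\prod_js_j}{|p_0|}\le\pi K.\tag{12}$$

Second, consider the polynomial $g=(p_0h-q)/p_0^2$ in $\zeta$. By (11),
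$$g(\lambda\omega)=\big(f(\lambda)-f(0)\big)\frac{q(\lambda\omega)}{p_0}=\sum_jr_j\frac\lambda{\lambda_j}\prod_{l\ne j}\Big(1-\frac\lambda{\lambda_l}\Big).$$
Hence $\mathbb E|g(\omega)|\le2^{k-1}\pi K$ for every $\omega\in\mathbb T^k$. The Poisson formula for the polydisc now gives
$$\mathbb E|g(\zeta)|\le2^{k-1}\pi K\qquad\text{whenever all }|\zeta_j|<1.\tag{13}$$

**Step 4: proof of (b).** Put $y_j=1-s_j^2$, and let $\gamma\subset\{1,\dots,k\}$ be nonempty. Choose $\zeta_j=-s_j$ for $j\in\gamma$ and $\zeta_j=0$ otherwise. Then $h(\zeta)=y^\gamma$ and $p(z(\zeta))=\det M[\gamma^c]$, so
$$g(\zeta)=\frac{y^\gamma}{p_0}-\frac{y^\gamma\det M[\gamma^c]}{p_0^2}.$$
Since $\gamma$ is nonempty, $y^\gamma\le2(1-\prod_js_j)$. Thus (12) and (13) give
$$\mathbb E\,\frac{y^\gamma|\det M[\gamma^c]|}{|p_0|^2}\le(2^{k-1}+2)\pi K.\tag{14}$$

We have $M+M^*=MM^*+\operatorname{diag}y$. By (5),
$$\Phi(SU)=\frac{\det(M+M^*)}{|p_0|^2}=1+\sum_{\gamma\ne\emptyset}\frac{y^\gamma\det\big((MM^*)[\gamma^c]\big)}{|p_0|^2}.$$
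The inequality $MM^*\le M+M^*$ and (6) give
$$\det\big((MM^*)[\gamma^c]\big)\le2^{k-|\gamma|}|\det M[\gamma^c]|.$$
Summing (14) over $\gamma$,
$$\mathbb E\Phi(SU)\le1+(3^k-2^k)(2^{k-1}+2)\pi K\le D.\qquad∎$$

## 5. Proofs of Theorems 1 and 2

Put
$$U=\bigoplus_x\mathsf c(A_x),\qquad W=\mathsf c(H_0-E),\qquad S=\frac{1-\epsilon}{1+\epsilon}W,\qquad Q=\epsilon\,\mathcal P(SU).$$
By (3), the singular values of $1-WU$ are at most twice those of $H-E$. So at least $\mathcal N$ eigenvalues $w$ of the unitary $WU$ satisfy $|1-w|\le2\epsilon$.

Each eigenvalue $w$ of $WU$ corresponds to the eigenvalue
$$\frac{4\epsilon^2}{4\epsilon^2+(1-\epsilon^2)|1-w|^2}$$
of $Q$. Thus $0<Q\le1$, and at least $\mathcal N$ eigenvalues of $Q$ are at least $1/2$. Taking the $m$-th elementary symmetric function of the eigenvalues gives
$$\binom{\mathcal N}m\le2^m\sum_{|\gamma|=m}\det Q[\gamma].\tag{15}$$

Let $X$ be the set of sites whose blocks meet an index set $\gamma$, so that $|X|\le|\gamma|$. Put $U_X=\bigoplus_{x\in X}\mathsf c(A_x)$. By (7) and (5),
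$$\det Q[\gamma]\le\epsilon^{|\gamma|}\,\Phi(S_XU_X),\tag{16}$$
where $S_X$ is an admissible strict contraction depending only on the blocks outside $X$.

**Proof of Theorem 1.** The first assertion is the case $\beta=L=1$ of the second.

Apply (9) with a single site as the first block, integrate over that site using Proposition 6(b), and repeat. With (16), this gives, for every $\gamma$ and all values of the blocks outside $X$,
$$\int\det Q[\gamma]\prod_{x\in X}d\nu_x\le D^{|X|}\epsilon^{|\gamma|}.\tag{17}$$

Now fix $\gamma$ with $|\gamma|=m$. For $x\in X$, let $m_x$ be the number of indices of $\gamma$ in block $x$, and put
$$t_x=\epsilon^{m_x},\qquad B_x=\{d\mu_x/d\nu_x>Lt_x^{\beta-1}\}.$$
If $\nu_x(B_x)>0$, then $Lt_x^{\beta-1}\nu_x(B_x)<L\nu_x(B_x)^\beta$, which forces $\nu_x(B_x)<t_x$. Let $\mu_x'$ be the restriction of $\mu_x$ to $B_x$. Then $\mu_x'$ has total mass at most $Lt_x^\beta$, and
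$$\mu_x\le Lt_x^{\beta-1}\nu_x+\mu_x' .$$

Expand the product of these bounds over $x\in X$. Consider the term in which $\nu_x$ appears exactly for $x\in X'$, and let $\gamma'$ be the part of $\gamma$ in the blocks of $X'$. Since $0<Q\le1$, we have $\det Q[\gamma]\le\det Q[\gamma']$. By (17) for $\gamma'$, this term contributes at most
$$\prod_{x\in X'}\big(Lt_x^{\beta-1}Dt_x\big)\prod_{x\in X\setminus X'}Lt_x^\beta .$$
Summing over $X'\subset X$ and using $L\ge1$, we get $\mathbb E\det Q[\gamma]\le\big(L(D+1)\epsilon^\beta\big)^m$. Insert this in (15) and note that $2(D+1)\le7\cdot6^kK$. ∎

**Proof of Theorem 2.** Fix $\gamma$ with $|\gamma|=m$ and condition on the blocks outside $X$. Put
$$\ell=|X|\le m,\qquad\tau=\epsilon^m,\qquad\Delta=|\det(1-S_XU_X)|.$$
By (6), $\Phi(S_XU_X)\le2^{k\ell}/\Delta$. Together with (16) and $Q\le1$, this gives
$$\det Q[\gamma]\le2^{km}\min(1,\tau/\Delta).$$

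As in [ES], we factor the determinant site by site. Iterating (8) gives $\Delta=\Delta_1\cdots\Delta_\ell$, where $\Delta_j$ depends only on the blocks $j,\dots,\ell$ of $X$. By Proposition 6(a), conditionally on the blocks $j+1,\dots,\ell$, the variable $\eta_j=-\log(eK\Delta_j^\alpha)$ satisfies $\mathbb P(\eta_j\ge t)\le e^{-t}$.

So $\sum_j\eta_j$ is stochastically dominated by a sum of $\ell$ independent standard exponentials. For $t\ge0$ the tail of that sum is $e^{-t}\sum_{j<\ell}t^j/j!$.

For $\delta\ge\tau$, take $t=-\log((eK)^\ell\delta^\alpha)$, which is at most $m\log(e/\epsilon)$. We obtain
$$\mathbb P(\Delta\le\delta)\le(e^2K)^m\,\delta^\alpha\,\big(\log(e/\epsilon)\big)^{m-1}.$$
This bound is trivially true if $t<0$. Hence
$$\mathbb E\min(1,\tau/\Delta)=\int_\tau^\infty\frac\tau{\delta^2}\,\mathbb P(\Delta\le\delta)\,d\delta\le\frac{(e^2K)^m\tau^\alpha}{1-\alpha}\big(\log(e/\epsilon)\big)^{m-1}.$$
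Now apply (15). ∎

## 6. Proof of Theorem 3

Fix $\alpha<a<b<1$. In this section, constants depend only on $\alpha,a,b$. We build a law from about $\log(1/\epsilon)$ scales, each of which contributes about $\epsilon^{2\alpha}$ to the probability.

**Step 1: the matrices.** Let $s$ range over the numbers $2^{-j}$, $j\ge1$, with $s^3\ge\epsilon$. Put $r=\epsilon/(2s^2)$, so that $r\le s/2\le1/4$. For $\lambda\in[1,2]$ and $\theta,\phi\in[1,3]$, let
$$A=\begin{pmatrix}\lambda s^2&\lambda s&0\\ \lambda s&\lambda+\theta&0\\0&0&1/\phi\end{pmatrix},\qquad\|A\|\le7.$$
Let $H_0$ couple coordinate 2 of each site to coordinate 3 of the other site, with matrix element $1$.

If both sites use the same $s$, then $H$ is the direct sum, over $(x,y)=(1,2)$ and $(2,1)$, of the matrices
$$\begin{pmatrix}\lambda_xs^2&\lambda_xs&0\\ \lambda_xs&\lambda_x+\theta_x&1\\0&1&1/\phi_y\end{pmatrix}.$$
Suppose $|\theta_x-\phi_y|\le r$. The Schur complement onto the first coordinate is
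$$\frac{\lambda_xs^2(\theta_x-\phi_y)}{\lambda_x+\theta_x-\phi_y},$$
which has modulus at most $2s^2r=\epsilon$. So the summand is singular or has an inverse of norm at least $1/\epsilon$. Therefore
$$|\theta_1-\phi_2|\le r\ \text{ and }\ |\theta_2-\phi_1|\le r\quad\Longrightarrow\quad\mathcal N\ge2.\tag{18}$$

**Step 2: a small-ball bound.** For $W\in U(3)$, put $d_W=|\det(1-W\mathsf c(A))|$. Suppose $\lambda,\theta,\phi$ are independent, $\lambda$ is uniform on $[1,2]$, and $\theta,\phi$ have densities at most $\rho$, where $\rho\ge1$. We claim that
$$\mathbb P(d_W\le s^2u)\le C_0(\rho^2u)^b\qquad(u>0)\tag{19}$$
for some $C_0\ge1$.

Let $X\in[0,3]$ have density at most $\rho$, and let $\ell$ be a complex affine function. Then
$$\mathbb E|\ell(X)|^{-b}\le C\rho^b|\ell(i)|^{-b}.$$
This is clear for constant $\ell$. Otherwise, if $z$ is the zero of $\ell$, it follows from $|\ell(i)/\ell(X)|\le1+4/|X-z|$ and $\mathbb E|X-z|^{-b}\le C\rho^b$.

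Each of $\lambda,\theta,1/\phi$ multiplies a rank-one matrix in $A$, so $\det(A+J)$ is affine in each of them. The density of $1/\phi$ is at most $9\rho$. Applying the last inequality three times gives
$$\mathbb E|\det(A+J)|^{-b}\le C\rho^{2b}|\det(J+iY)|^{-b},\qquad Y=\begin{pmatrix}s^2&s&0\\ s&2&0\\0&0&1\end{pmatrix}.$$

For Hermitian $J$, the ratio $|\det(J+iY)|/\det Y$ is nonincreasing in $Y>0$. Indeed, adding $vv^*$ to $Y$ multiplies the denominator by $1+v^*Y^{-1}v$. It multiplies the numerator by $|1+iv^*(J+iY)^{-1}v|$, which is no larger because $\|Y^{1/2}(J+iY)^{-1}Y^{1/2}\|\le1$.

Here $Y\le3$ and $\det Y=s^2$, so $|\det(J+iY)|\ge s^2|\det(J+i)|/27$. By (3) and $\|A\|\le7$, we get $\mathbb E\,d_W^{-b}\le C(\rho/s)^{2b}$ for $W=\mathsf c(J)$. Fatou's lemma extends this to all $W$, and Markov's inequality gives (19).

**Step 3: sparse laws.** For $w\in[1,2]^2$, let $\nu_{s,w}$ be the following law of $A$. Choose $\lambda$ uniformly in $[1,2]$. Independently, choose $(\theta,\phi)$ uniformly in $w+[0,r]^2$, and then interchange $\theta$ and $\phi$ with probability $1/2$.

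Put $M=\lceil r^{-2\alpha}\rceil$. We claim that there are points $w_1,\dots,w_M$ such that $\mu_s=M^{-1}\sum_j\nu_{s,w_j}$ satisfies
$$\mu_s(d_W\le s^2u)\le C\Big(\min(1,u)^a+M^{-1}\min(1,u/r^2)^b\Big)\tag{20}$$
for all $W$ and all $u>0$.

For $u\ge1/4$ this is trivial. For $u\le u_0:=r^{2b/(b-a)}$ it follows from (19) with $\rho=1/r$, for any choice of points.

The function $d_W$ is Lipschitz in $W$, uniformly in $A$. After enlarging $C$, it therefore suffices to prove (20) for dyadic $u\in[u_0,1]$ and for $W$ in a net of $U(3)$ of mesh $cs^2u_0$. Since $r\le s$ and $r\le1/4$, there are at most $r^{-C_1}$ such pairs $(u,W)$.

Choose the $w_j$ independently and uniformly in $[1,2]^2$, and fix one pair $(u,W)$. Put
$$B=\min(1,u/r^2)^b,\qquad v=\max(u,r^2),\qquad X_j=\frac{\nu_{s,w_j}(d_W\le s^2u)}{C_0B}.$$
By (19) with $\rho=1/r$, we have $0\le X_j\le1$. By (19) with $\rho=1$, we have $\mathbb EX_j\le u^b/B=v^b$.

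Take $t=C_2(1+Mv^a)$ with $C_2\ge e^2$. Chernoff's inequality gives
$$\mathbb P\Big(\sum_jX_j\ge t\Big)\le\Big(\frac{eMv^b}t\Big)^t\le\Big(\frac{v^{b-a}}e\Big)^t\le M^{-C_2(b-a)/2}.$$
For the last inequality, use $t\ge C_2$ if $v\le M^{-1/2}$, and $t\ge C_2M^{1/2}\ge C_2\log M$ otherwise.

Since $M\ge r^{-2\alpha}$, for large $C_2$ a union bound yields points with $\sum_j X_j<t$ for all pairs at once. Then
$$\mu_s(d_W\le s^2u)\le C_0C_2\,B\,(M^{-1}+v^a).$$
As $Bv^a\le u^a$, this proves (20).

**Step 4: mixing the scales.** Let
$$\mu=Z^{-1}\sum_ss^{2\alpha}\mu_s,\qquad Z=\sum_ss^{2\alpha}\in\big[4^{-\alpha},(4^\alpha-1)^{-1}\big].$$
Put $\psi(x)=\min(x^{-\alpha},x^{a-\alpha})$. By (20) and $M^{-1}\le r^{2\alpha}$,
$$\mu(d_W\le\delta)\le C\delta^\alpha\sum_s\Big[\psi\Big(\frac\delta{s^2}\Big)+\psi\Big(\frac\delta{s^2r^2}\Big)\Big].$$
Both $s^2$ and $s^2r^2=\epsilon^2/(4s^2)$ run through geometric progressions, with ratios $1/4$ and $4$. So the sum is bounded uniformly in $\delta$ and $\epsilon$. Hence $\mu$ satisfies $(\mathrm A_\alpha)$ with a constant independent of $\epsilon$.

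The condition in (18) holds whenever the two sites choose the same scale $s$, the same index $j$, and opposite orientations. For each $s$, this has probability
$$\frac{s^{4\alpha}}{2MZ^2}\ge\frac{(s^2r)^{2\alpha}}{4Z^2}\ge c\,\epsilon^{2\alpha}.$$
These events are disjoint, and there are $\lfloor\frac13\log_2(1/\epsilon)\rfloor$ scales. ∎

The dependence of the law on $\epsilon$ is not essential. Mix the laws for $\log(1/\epsilon_n)=2^{n^2}$, $n\ge2$, with weights $2^{1-n}$. The resulting single law satisfies $(\mathrm A_\alpha)$, and for it $\mathbb P(\mathcal N\ge2)$ is not $O(\epsilon^{2\alpha}|\log\epsilon|^p)$ for any $p<1$.

## 7. Proof of Theorem 4

We may assume $\sigma_m(G)>0$.

**Part 1.** This is a two-sided form of the volume sampling argument; compare [AB]. Let $e_j$ be the $j$-th elementary symmetric function of the numbers $\sigma_i(G)^2$. By Cauchy–Binet, with sums over $|I|=|I'|=m$,
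$$\sum|\det G[I,I']|^2=e_m,\qquad\sum\|\operatorname{adj}G[I,I']\|_F^2=(N-m+1)^2e_{m-1}.$$
So some invertible submatrix satisfies
$$\|G[I,I']^{-1}\|_F^2\le(N-m+1)^2\,e_{m-1}/e_m.$$
Every set of $m-1$ indices omits one of $1,\dots,m$. Hence $me_m\ge\sigma_m(G)^2e_{m-1}$, and Part 1 follows.

**Part 2.** We need a row selection lemma. Bounds of this strength are known [XX]. The following short proof works over $\mathbb C$. It combines greedy removal [AB] with the barrier method [BSS].

**Lemma 7.** *Let $F$ be a matrix with $n$ rows, and let $1\le r\le t\le n$. Some $t$ rows of $F$ form a matrix $F'$ with*
$$\sigma_r(F')^2\ge\frac{(t-r+1)^2}{4(t+1)n}\,\sigma_r(F)^2 .$$

*Proof.* If the columns of $V$ are the top $r$ left singular vectors of $F$, then $FF^*\ge\sigma_r(F)^2VV^*$. So we may assume $F=V$. Its rows $u_j^*$ satisfy $\sum_ju_ju_j^*=1$. Put
$$d=\frac{t-r+1}2,\qquad x_l=\frac d{r+d}\cdot\frac{l+1-r-d}{n+1-r-d},\qquad\Psi(B,x)=x\operatorname{tr}(B-x)^{-1}.$$
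We show by downward induction, for $l=n,\dots,t$, that some sum $B$ of $l$ of the matrices $u_ju_j^*$ satisfies $B>x_l$ and $\Psi(B,x_l)\le d$. This holds for $l=n$.

Suppose it holds for some $l>t$. Put $x=x_l$, $x'=x_{l-1}$, $L=l-r-d>0$ and $R=(B-x')^{-1}$. Then $x-x'=x'/L$. For the $l$ current indices, set $a_j=x'u_j^*R^2u_j$ and $b_j=1-u_j^*Ru_j$. We have
$$\sum_j a_j=x'\operatorname{tr}BR^2,\qquad\sum_j b_j=l-r-\Psi(B,x')\ge L .$$
So some $j$ has $b_j>0$ and
$$\frac{a_j}{b_j}\le(x-x')\operatorname{tr}BR^2\le\Psi(B,x)-\Psi(B,x').$$
Since $b_j>0$, we have $B-u_ju_j^*>x'$. By the Sherman–Morrison formula,
$$\Psi(B-u_ju_j^*,x')=\Psi(B,x')+a_j/b_j\le d.$$
This completes the induction. Finally, $x_t\ge d^2/((t+1)n)$. ∎

Let $h=\lfloor m/5\rfloor$. Apply Lemma 7 with $r=m$ and $t=m+h$, first to the rows of $G$ and then to the columns of the result. The submatrix obtained lies in a principal submatrix $B$ of some size $n\in[2m,2m+2h]$. Since $h+1>m/5$,
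$$\sigma_m(B)\ge\frac{(h+1)^2}{4(m+h+1)N}\,\sigma_m(G)\ge\frac m{120N}\,\sigma_m(G).$$

Now put $r=m+4h$, so that $r\le2m-h$. Write $B=V\Theta V^*+B'$, where $V^*V=1$, the diagonal matrix $\Theta$ contains the $r$ eigenvalues of $B$ of largest modulus, and $\|B'\|\le\sigma_r(B)$. Lemma 7 with $t=2m$ gives a set $\gamma$ of $2m$ rows of $V$ with
$$\sigma_r(V_\gamma)^2\ge\frac{(m/5)^2}{4\cdot3m\cdot(12m/5)}=\frac1{720}.$$
By Weyl's inequality,
$$\sigma_m(B[\gamma])\ge\frac{\sigma_m(B)}{720}-\sigma_r(B).$$
On the other hand, $B[\gamma]$ is obtained from $B$ by deleting at most $2h$ rows and $2h$ columns. By interlacing,
$$\sigma_m(B[\gamma])\ge\sigma_{m+4h}(B)=\sigma_r(B).$$
Adding the two inequalities gives
$$\sigma_m(B[\gamma])\ge\frac{\sigma_m(B)}{1440}\ge c_0\frac mN\,\sigma_m(G).$$

For optimality, split the indices into $m$ groups, each of size at least $\lfloor N/m\rfloor$. Let $G$ be the orthogonal projection onto the vectors that are constant on each group, so that $\sigma_m(G)=1$. Any set $\gamma$ of size $2m$ meets some group in at most two indices. Hence
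$$\sigma_m(G[\gamma])\le\frac2{\lfloor N/m\rfloor}\le\frac{4m}N.$$
An arbitrarily small perturbation makes $G$ invertible. ∎
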